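\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{satz}{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{remark}[satz]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\bigskip}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\E{\mathsf{E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ord{\mathrm{ord}}
\def\ind{\mathrm{ind}}

\title{An elementary proof of the mixing bound for the multiplicative
Chung--Diaconis--Graham process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Shkredov used incidence geometry and sum--product estimates to show that the lazy
chain $X_{n+1}=f(X_n)\gamma^{\pm1}$ on $\F_p^*$, where $f(x)=x/(\alpha x+\beta)$ and
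$\gamma$ has large order, mixes in time $\exp(O(\log p/\log\log p))$.
We give a short proof of this theorem, with the better bound $\exp(O(\sqrt{\log p}))$.
The only result it quotes is the Cauchy--Davenport inequality.
The method also applies to $f(x)=\ind(x)$.
}
\\

\section{Introduction}
\label{sec:introduction}

Chung, Diaconis and Graham \cite{CDG} discovered that a deterministic map, applied
between the steps of a random walk, can make the walk converge much faster.
The walk $X_{j+1}=X_j+\eps_{j+1}$ on $\F_p$, with independent $\eps_j$ uniform on
$\{-1,0,1\}$, needs about $p^2$ steps to become nearly uniform, whereas
$X_{j+1}=2X_j+\eps_{j+1}$ needs only $O(\log p\cdot\log\log p)$.
Chatterjee and Diaconis \cite{CD} asked for more explicit examples of this effect.
For chains $X_{j+1}=f(X_j)+\eps_{j+1}$, He \cite{He} obtained the bound $p^{1+o(1)}$
when $f$ is a non--linear rational bijection of bounded degree, and He, Pham and Xu
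\cite{HPX} obtained $O(\log p)$ when $f(x)=1/x$.

Shkredov \cite{S} considered multiplicative noise.
Given a permutation $f$ of $\F_p^*$ and $\gamma\in\F_p^*$, his two chains are
\begin{equation}\label{f:lazy}
X_{j+1}=\left\{\begin{array}{ll}
f(X_j)\,\gamma & \text{with probability } 1/4\,,\\
f(X_j)\,\gamma^{-1} & \text{with probability } 1/4\,,\\
X_j & \text{with probability } 1/2\,,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{f:three}
X_{j+1}=f(X_j)\,\eps_{j+1}\,,\qquad
\eps_j \text{ independent and uniform on } \{1,\gamma,\gamma^{-1}\}\,.
\end{equation}
Following \cite{S}, we measure the distance from the uniform distribution by
\[
\|P_n-U\|:=\frac12\max_{A\subseteq\F_p^*}
\left|\mathrm{P}(X_n\in A)-\frac{|A|}{p-1}\right|\,.
\]
For $\alpha,\beta\in\F_p^*$ let $f_*=f_*^{\alpha,\beta}$ be the permutation
\[
f_*(x)=\frac{x}{\alpha x+\beta}\quad (x\ne-\beta/\alpha)\,,\qquad
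f_*(-\beta/\alpha)=1/\alpha\,.
\]
The main theorem of \cite{S} concerns $f=f_*$ and an element $\gamma$ of order
$\exp(\Omega(\log p/\log\log p))$, such as a primitive root.
It says that both chains satisfy
\begin{equation}\label{f:Shkredov}
\|P_n-U\|\le e^{-\Omega(c)}\qquad\text{for}\quad
n=c\exp(\log p/\log\log p)\,,\quad c>0\,.
\end{equation}
(The journal version \cite{S2} states the bound with an extra factor $\log\log\log p$
in the exponent.)
The proof combines an estimate for collinear quadruples, bounds for higher additive
energies, an asymptotic formula for point--line incidences, a decomposition into
geometric progressions, and Cheeger's inequality for directed graphs.
We use none of these and obtain a stronger statement.

\begin{theorem}
Let $p\ge5$ be a prime and $\alpha,\beta\in\F_p^*$.
Let $\gamma\in\F_p^*$ be a primitive root, or any element of order at least
$2^{2+\sqrt{\log p}}$.
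Then for $f=f_*^{\alpha,\beta}$, every starting point and every $n\ge0$, the chains
\eqref{f:lazy} and \eqref{f:three} satisfy
\[
\|P_n-U\|\le e^{-n/\tau}\,,\qquad\text{where}\quad \tau=\exp(O(\sqrt{\log p}))\,.
\]
\label{t:main_intr}
\end{theorem}

An explicit version for all $\gamma\ne\pm1$ is Theorem \ref{t:main} below.
Section \ref{sec:index}, which is not needed for the main result, treats the
chain with $f=\ind$, also studied in \cite{S}.
We do not revisit the additive chains or the Sidon sets of that paper.

The idea is as follows.
If the chain mixes slowly, then some non--constant function is almost unchanged by two
steps of it in the $\ell^2$ norm.
In the coordinate $y=1/x$ such a function is almost invariant under two dilations with
the same ratio $\gamma^2$ and different centres, and therefore under a translation.
A counting argument then shows that it is almost invariant under all translations, so
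it is almost constant, a contradiction.

The ingredients have the following origins.
The substitution $y=1/x$ occurs in \cite{S}, where it produces the point--line
incidences.
Taking two steps at a time is an idea of \cite{CD}.
Extending a function to one extra point in order to deal with a pole is done in
\cite{HPX}, and bounding the displacement of a function along a word in the generators
is the comparison method of \cite{DSC}.
The counting step adapts a lemma of Glibichuk and Konyagin \cite[Lemma 3.2]{GK}, which
they base on \cite[Section 2.8]{TV}; we prove what we need in full.
The closest earlier result on dilations and translations is the polylogarithmic mixing
bound for the chain $X_{j+1}=aX_j+\eps_{j+1}$, which Bukh, Harper, Helfgott and
Lindenstrauss deduced from work of Konyagin \cite{K}, see \cite[Section 2]{BV}.
It depends on a lower bound for the Mahler measure, and we return to it in
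Remark \ref{r:Konyagin}.
The contribution of this note is the reduction of Shkredov's chains to one dilation and
one translation, together with the observation that the counting step alone then
suffices.

\section{Definitions and preliminaries}
\label{sec:preliminaries}

Throughout, $p\ge5$ is a prime, $\log$ means $\log_2$, and $\ord(x)$ is the order of $x$
in $\F_p^*$.
We assume that $\gamma\ne\pm1$ and put $\la=\gamma^2$, so $\la\ne1$.
For a real function $\varphi$ on $\F_p$ or on $\F_p^*$ we write
$\|\varphi\|_2^2=\sum_x\varphi(x)^2$ and
\[
\Delta(\varphi)=\|\varphi(\la x)-\varphi(x)\|_2\,,
\]
the norm being taken in the variable $x$.
The point $x=0$ contributes nothing to $\Delta(\varphi)$.
A bijective change of variable does not affect the norm.

The Cauchy--Davenport inequality \cite[Theorem 5.4]{TV} says that for a nonempty set
$B\subseteq\F_p$ the sum of $l$ copies of $B$ satisfies
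\begin{equation}\label{f:CD}
|B+\dots+B|\ge\min\{p,\ l(|B|-1)+1\}\,.
\end{equation}

The following lemma handles both chains at once.

\begin{lemma}
Let $f$ be a permutation of $\F_p^*$, let $u=\gamma^{-1}f$ and $R\ge1$.
Suppose that every $\varphi:\F_p^*\to\R$ with zero sum satisfies
\begin{equation}\label{f:Poincare}
\|\varphi\|_2\le R\,\max\{\Delta(\varphi),\,\Delta(\varphi\circ u)\}\,.
\end{equation}
Then for the chains \eqref{f:lazy} and \eqref{f:three}, every starting point and every
$n\ge0$,
\[
\|P_n-U\|\le\exp\left(-\frac{n}{2^{10}R^2\log p}\right)\,.
\]
\label{l:two_steps}
\end{lemma}
\begin{proof}
A step of either chain applies a random permutation $\pi$, which equals each of $u$ and
$\la u$ with probability at least $1/4$.
The transition operator $K\varphi=\E\,(\varphi\circ\pi)$ preserves sums and does not
increase norms.
Let $w$ be the permutation applied in two steps and $w'$ an independent copy of it.
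Expanding the square gives
\begin{equation}\label{f:variance}
\|\varphi\|_2^2-\|K^2\varphi\|_2^2
=\frac12\,\E\,\|\varphi\circ w-\varphi\circ w'\|_2^2\,.
\end{equation}
Each of $w_0=u\circ u$, $w_1=(\la u)\circ u$ and $w_2=u\circ(\la u)$ is the value of $w$
with probability at least $1/16$.
So for $i=1,2$ the event $\{w,w'\}=\{w_0,w_i\}$ has probability at least $2\cdot2^{-8}$.
Moreover,
\[
\|\varphi\circ w_1-\varphi\circ w_0\|_2=\Delta(\varphi)\,,\qquad
\|\varphi\circ w_2-\varphi\circ w_0\|_2=\Delta(\varphi\circ u)\,.
\]
Hence \eqref{f:Poincare} and \eqref{f:variance} give
$\|K^2\varphi\|_2^2\le(1-2^{-8}R^{-2})\|\varphi\|_2^2$ whenever $\varphi$ has zero sum.

Take $\varphi=1_A-|A|/(p-1)$, so that $\|\varphi\|_2\le\sqrt p$, and put $T=2^{10}R^2$.
Then
\[
\left|\mathrm{P}(X_n\in A)-\frac{|A|}{p-1}\right|=|K^n\varphi(X_0)|
\le\|K^n\varphi\|_2\le\sqrt p\,e^{-(n-1)/T}\,.
\]
Thus $\|P_n-U\|$ is at most $\sqrt p\,e^{-n/T}$, and it is also at most $1/2$.
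With $\theta=1/\log p\le1/2$ we conclude that
$\|P_n-U\|\le(\sqrt p\,e^{-n/T})^{\theta}\,2^{\theta-1}\le e^{-\theta n/T}$.
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

Fix positive integers $m,k$ with
\begin{equation}\label{f:mk}
2\le m\le\ord(\la)\,,\qquad m^k\ge p\,,\qquad\text{and put}\quad R=4\cdot9^km^3\,.
\end{equation}
We first show that a function which is almost invariant under one dilation and one
translation is almost constant.

\begin{proposition}
Let $\psi:\F_p\to\R$ have mean value $\bar\psi$.
Suppose that $\Delta(\psi)\le\eta$ and $\|\psi(y+h)-\psi(y)\|_2\le2\eta$ for some
$h\ne0$.
Then $\|\psi-\bar\psi\|_2\le R\eta$.
\label{p:affine}
\end{proposition}
\begin{proof}
Put $N(t)=\|\psi(y+ht)-\psi(y)\|_2$.
The constant $\bar\psi$ is the average of all translates of $\psi$, so it suffices to
show that $N(t)\le R\eta$ for all $t\in\F_p$.
We have $N(0)=0$, $N(1)\le2\eta$ and $N(s\pm t)\le N(s)+N(t)$.
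Substituting $\la y$ for $y$, we also get
\[
N(\la t)=\|\psi(\la(y+ht))-\psi(\la y)\|_2\le N(t)+2\eta\,.
\]
Let $G=\{1,\la,\dots,\la^{m-1}\}$, $D=(G-G)\setminus\{0\}$ and $\delta=2m\eta$.
Then $|G|=m$, and for $a\in G$, $d\in D$,
\begin{equation}\label{f:rules}
N(at)\le N(t)+\delta\,,\qquad N(dt)\le2N(t)+2\delta\,,\qquad N(d)\le2\delta\,.
\end{equation}
We claim that the sets $B(r)=\{t\in\F_p: N(t)\le r\}$ satisfy
\begin{equation}\label{f:growth}
|B(9r)|\ge\min\{m|B(r)|,\ p/m^2\}\qquad\text{for all } r\ge\delta\,.
\end{equation}

Let $Q$ be the set of $t\in\F_p$ such that $dt\in B(2r)$ for some $d\in D$.
If $Q=\F_p$, then $p\le|D||B(2r)|\le m^2|B(9r)|$ and \eqref{f:growth} holds.
Otherwise, since $0\in Q$, there is $t\notin Q$ with $t-1\in Q$.
Choose $d\in D$ with $N(d(t-1))\le2r$, so that $N(dt)\le2r+2\delta$.
Consider the elements
\[
d(b+at)\,,\qquad b\in B(r)\,,\ a\in G\,.
\]
They are distinct, because $b+at=b'+a't$ with $a\ne a'$ would give
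$(a-a')t=b'-b\in B(2r)$ and hence $t\in Q$.
They lie in $B(9r)$, because by \eqref{f:rules}
\[
N(db)+N(a\cdot dt)\le(2r+2\delta)+(2r+3\delta)\le9r\,.
\]
This proves \eqref{f:growth}.

Applying \eqref{f:growth} $k$ times and using $m^k\ge p$, we find that $B=B(9^k\delta)$
has at least $p/m^2$ elements.
It contains $0$ and $1$, so $|B|-1\ge|B|/2\ge p/(2m^2)$.
By \eqref{f:CD}, every $t\in\F_p$ is a sum of $2m^2$ elements of $B$.
Therefore $N(t)\le2m^2\cdot9^k\delta=R\eta$.
\end{proof}

Next we pass to the coordinate $y=1/x$.
The pole causes no error term if the value at $y=0$ is chosen correctly.

\begin{lemma}
For all $\alpha,\beta\in\F_p^*$, inequality \eqref{f:Poincare} holds for
$u=f_*^{\alpha,\beta}$, with $R$ as in \eqref{f:mk}.
\label{l:inversion}
\end{lemma}
\begin{proof}
Let $\varphi:\F_p^*\to\R$ have zero sum and put
$\eta=\max\{\Delta(\varphi),\Delta(\varphi\circ u)\}$.
Define $\psi:\F_p\to\R$ by $\psi(y)=\varphi(1/y)$ for $y\ne0$ and
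$\psi(0)=\varphi(1/\alpha)$.
Then
\[
\varphi(u(1/y))=\psi(\alpha+\beta y)\qquad\text{for every } y\ne0\,,
\]
including $y=-\alpha/\beta$, where both sides equal $\varphi(1/\alpha)$.
The substitution $x=1/(\la y)$ in $\Delta(\varphi)$ and $\Delta(\varphi\circ u)$ now
gives
\[
\|\psi(\la y)-\psi(y)\|_2\le\eta\,,\qquad
\|\psi(\alpha+\la\beta y)-\psi(\alpha+\beta y)\|_2\le\eta\,,
\]
where $y$ may run over all of $\F_p$, since $y=0$ contributes nothing.
Taking $\alpha+\beta y$ as the new variable, the second inequality becomes
\[
\|\psi(\la y+h)-\psi(y)\|_2\le\eta\,,\qquad h=(1-\la)\alpha\ne0\,.
\]
Together with the first, it gives $\|\psi(\la y+h)-\psi(\la y)\|_2\le2\eta$.
So Proposition \ref{p:affine} applies.
As $\varphi$ has zero sum, it is orthogonal to the constants, and
\[
\|\varphi\|_2\le\|\varphi-\bar\psi\|_2\le\|\psi-\bar\psi\|_2\le R\eta\,,
\]
where the first two norms are taken over $\F_p^*$.
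\end{proof}

We can now state and prove the general form of Theorem \ref{t:main_intr}.

\begin{theorem}
Let $p\ge5$ be a prime and $\alpha,\beta,\gamma\in\F_p^*$.
Let $m,k$ be positive integers with $2\le m\le\ord(\gamma^2)$ and $m^k\ge p$.
Then for $f=f_*^{\alpha,\beta}$, every starting point and every $n\ge0$, the chains
\eqref{f:lazy} and \eqref{f:three} satisfy
\[
\|P_n-U\|\le e^{-n/\tau}\,,\qquad\text{where}\quad\tau=2^{14}\cdot81^k\,m^6\log p\,.
\]
\label{t:main}
\end{theorem}
\begin{proof}
We have $u=\gamma^{-1}f_*^{\alpha,\beta}=f_*^{\gamma\alpha,\gamma\beta}$, also at the
pole.
Apply Lemma \ref{l:inversion} to this map and then Lemma \ref{l:two_steps}.
\end{proof}

To deduce Theorem \ref{t:main_intr}, take $k=\lceil\sqrt{\log p}\,\rceil$ and $m=2^k$.
This is allowed when $\ord(\gamma)\ge2^{2+\sqrt{\log p}}$, and it gives
$\tau\le2^{13k+14}\log p$.
A primitive root has such an order for all but finitely many $p$.
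For the remaining primes take $m=2$ and $k=\lceil\log p\rceil$.

The same choices give \eqref{f:Shkredov}.
Indeed, let $\ord(\gamma)\ge\exp(\kappa\log p/\log\log p)$ with a fixed $\kappa>0$.
For $p$ large in terms of $\kappa$, the first choice is allowed and
$\tau\le\exp(\log p/\log\log p)$, so $\|P_n-U\|\le e^{-c}$.
For the finitely many other primes the second choice gives $e^{-\Omega(c)}$ for every
$\gamma\ne\pm1$.

\begin{remark}
The choice $m=\lceil\log p\rceil$, $k=\lceil\log p/\log\log p\rceil$ shows that the
mixing time is $\exp(O(\log p/\log\log p))$ as soon as $\ord(\gamma)\ge2\log p+2$.
\end{remark}

\begin{remark}
A deeper input improves the bound further.
Let $p$ be large, $\ord(\la)\ge(\log p)^2$, and let $\langle z\rangle$ be the distance
from $z$ to the nearest integer.
Konyagin's lemma \cite{K}, in the form given in \cite[Section 2]{BV}, provides
$M=O(\log p\,(\log\log p)^4)$ such that
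$\sum_{i=0}^M\langle\xi\la^i/p\rangle^2\gg1/\log\log p$ for all $\xi\in\F_p^*$.
Its proof uses Dobrowolski's theorem \cite{D}.
In the notation of Proposition \ref{p:affine}, Parseval's identity and the bound
$N(\la^i)\le2(i+1)\eta$ then give
\[
\|\psi-\bar\psi\|_2^2\ll\log\log p\cdot\sum_{i=0}^MN(\la^i)^2
\ll M^3\eta^2\log\log p\,.
\]
With this in place of Proposition \ref{p:affine}, Lemmas \ref{l:two_steps} and
\ref{l:inversion} yield $\tau\le(\log p)^{4+o(1)}$.
Nothing else in this note depends on this remark.
\label{r:Konyagin}
\end{remark}

\section{An application to the index function}
\label{sec:index}

Identify $\F_p^*$ with $\{1,\dots,p-1\}$, fix a primitive root $g$, and let $\ind$ be the
permutation of this set defined by $g^{\ind(x)}=x$.
It turns a dilation into a translation modulo $p-1$.
The only new task is to pass from this to a translation modulo $p$.

\begin{theorem}
There is an absolute constant $C$ such that, if $\ord(\gamma)\ge\exp(C\sqrt{\log p})$,
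then the conclusion of Theorem \ref{t:main_intr} holds for $f=\ind$.
\label{t:ind}
\end{theorem}
\begin{proof}
Take $k=\lceil\sqrt{\log p}\,\rceil$, $m=2^k$, $R=4\cdot9^km^3$ and $J=4R^2$.
If $C$ is large enough, then $\ord(\la)>J\ge m$.
By Lemma \ref{l:two_steps} it suffices to prove \eqref{f:Poincare} for
$u=\gamma^{-1}\ind$ with $12R^3$ in place of $R$.

Let $\varphi$ have zero sum and put
$\eta=\max\{\Delta(\varphi),\Delta(\varphi\circ u)\}$.
Define $\psi(y)=\varphi(y/\gamma)$ for $y\ne0$ and $\psi(0)=0$.
Then $\bar\psi=0$, $\|\psi\|_2=\|\varphi\|_2$ and $\Delta(\psi)\le\eta$.
Write $\oplus$ for addition modulo $p-1$ on $\{1,\dots,p-1\}$ and let $s=\ind(\la)$.
Since $\varphi\circ u=\psi\circ\ind$ and $\ind(\la x)=\ind(x)\oplus s$, the bound
$\Delta(\varphi\circ u)\le\eta$ and the triangle inequality give
\begin{equation}\label{f:rotation}
\|\psi(y\oplus js)-\psi(y)\|_2\le J\eta\qquad\text{for } |j|\le J\,,
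\end{equation}
where $y$ runs over $\{1,\dots,p-1\}$.

The residues $0,s,\dots,Js$ are distinct modulo $p-1$.
Let $h\ge1$ be the least cyclic distance between two of them, so that
$h\equiv js\pmod{p-1}$ for some $|j|\le J$.
If $I\subseteq\{1,\dots,p-1\}$ consists of $h$ consecutive integers, then the sets
$I\oplus js$, $0\le j\le J$, are disjoint.
On one of them $\psi$ has norm at most $\|\psi\|_2/\sqrt J$, and so by
\eqref{f:rotation}
\[
\|\psi\,1_I\|_2\le\|\psi\|_2/\sqrt J+J\eta\,.
\]
Now $y+h=y\oplus h$ for $1\le y\le p-1-h$.
The other points $p-h,\dots,p-1,0$ of $\F_p$ are sent by $y\mapsto y+h$ to
$0,1,\dots,h$.
Using \eqref{f:rotation}, the equality $\psi(0)=0$, and the last estimate for
$I=[p-h,p-1]$ and $I=[1,h]$, we obtain
\[
\|\psi(y+h)-\psi(y)\|_2\le3J\eta+2\|\psi\|_2/\sqrt J\,.
\]
Proposition \ref{p:affine} therefore gives
\[
\|\psi\|_2\le R\left(\tfrac32J\eta+\|\psi\|_2/\sqrt J\right)
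=6R^3\eta+\tfrac12\|\psi\|_2\,,
\]
that is, $\|\varphi\|_2\le12R^3\eta$.
\end{proof}

\end{document}
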